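\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Cox}{{}^K\mathrm{Cox}(\mu)}
\newcommand{\tW}{\tilde W}
\newcommand{\tS}{\tilde{\mathbb S}}
\newcommand{\BF}{\mathbb F}
\newcommand{\BP}{\mathbb P}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}

\begin{document}

\title{Shellability and Singularities of Basic Loci of Coxeter Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of He and Yu that the poset indexing the strata of a basic locus of Coxeter type is dual EL-shellable. The conjecture was proposed as a route to the Cohen--Macaulayness of these loci. We show that this geometric statement is false in general, and we determine when it holds. Our tool is a local model for the reduced basic locus, which is a cone over a finite classical geometry. We classify the Cohen--Macaulay cases for local shtukas at every parahoric level (over residue fields of odd order at least $5$), and for Shimura varieties of Hodge type at odd hyperspecial primes. For instance, the reduced supersingular locus of an orthogonal Shimura variety of dimension $n\ge5$ is a local complete intersection, unless $n$ is even and the group is split at $p$, in which case it is not Cohen--Macaulay.
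\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Basic loci and their singularities}
The basic locus is the closed Newton stratum in the special fiber of a Shimura variety or of a moduli space of shtukas. In the cases \emph{of Coxeter type}, it is a union of Deligne--Lusztig varieties attached to Coxeter elements, glued according to a Bruhat--Tits building. Examples were worked out by Vollaard--Wedhorn \cite{VW11} for unitary groups of signature $(1,n-1)$ and by Howard--Pappas \cite{HP17} for spinor groups. G\"ortz, He and Nie \cite{GH15,GHN24} classified all the data of Coxeter type.

These works describe the irreducible components and tell which of them meet. This does not determine the local rings of the union, because the number of branches through a point grows with $p$ while the dimension of the ambient space stays fixed. For $GU(1,n-1)$ at an inert prime, the supersingular locus is a local complete intersection by \cite{VW11}. Ogus \cite{Og01} studied the singularities of the height strata in the moduli of K3 surfaces, where the height conditions give the supersingular locus a non-reduced structure. In this paper, basic loci always carry the \emph{reduced} structure.

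\subsection{The conjecture of He and Yu}
He and Yu \cite{HY25} proved that the augmented admissible set is dual EL-shellable. Following G\"ortz \cite{Go01}, they deduced the Cohen--Macaulayness of local models with Iwahori level. The parahoric case is due to He, Schremmer and Yu \cite{HSY26}.

Both papers conjecture the same shellability for the poset $\Cox$ of strata in a basic locus of Coxeter type, with the aim of proving that these basic loci are Cohen--Macaulay. We treat both the conjecture and the geometric question, and they turn out to have different answers.

\subsection{Main results}
The first result confirms the conjecture.

\begin{theorem}[Theorem \ref{thm:shell}]
For every datum $(\tW,\sigma,\mu,K)$ of Coxeter type, the poset $\Cox\sqcup\{\hat1\}$ is dual EL-shellable.
\end{theorem}

Table \ref{table} lists the irreducible data of Coxeter type. Apart from the Harris--Taylor and Drinfeld cases, it assigns to each a cone, defined in \S\ref{sec:cones}. A typical cone is the union of the rational maximal isotropic subspaces of a form over a finite field. These cones govern the singularities of the basic locus.

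\begin{theorem}[Theorem \ref{thm:sht}]
Let $G$ be a tamely ramified group over $\BF_q((t))$, with $q\ge5$ odd and $p\nmid|\pi_1(G_{\rm der})|$. Suppose that $(G,\mu,K)$ is of Coxeter type. The basic locus in the moduli of local shtukas is Cohen--Macaulay if and only if no irreducible factor of dimension at least $2$ has an elliptic, linear or Segre cone.
\end{theorem}

For example, the datum $(\tilde A_4,\mathrm{id},\omega_1^\vee+\omega_4^\vee)$ at hyperspecial level, which illustrates the conjecture in \cite[Figure 3]{HY25}, has a basic locus that is not Cohen--Macaulay.

Theorem \ref{thm:Sh} gives the classification for Shimura varieties of Hodge type at odd hyperspecial primes, and also decides the complete intersection property. Here is its orthogonal case.

\begin{theorem}\label{thm:orth}
Let $S$ be the special fiber of a Shimura variety for $\mathrm{GSpin}(n,2)$, $n\ge3$, at an odd hyperspecial prime $p$.
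\begin{enumerate}
\item If $n$ is odd, or if the group is not split at $p$, the supersingular locus of $S$ is a local complete intersection.
\item If $n=4$ and the group is split at $p$, it is Cohen--Macaulay but not a local complete intersection.
\item If $n\ge6$ is even and the group is split at $p$, it is not Cohen--Macaulay.
\end{enumerate}
\end{theorem}

In case (3), the poset $\Cox$ is a chain and all the irreducible components are smooth. Case (1) implies that the reduced supersingular locus in the moduli of polarized K3 surfaces of degree $2d$ is a local complete intersection when $p\nmid 2d$. The case of $GU(1,n-1)$ in Theorem \ref{thm:Sh} recovers the result of \cite{VW11}.

We do not treat the geometric question for Shimura varieties at levels that are not hyperspecial, nor for basic loci that are not of Coxeter type.

\subsection{Strategy of the proof}
In \S\ref{sec:shell} we compute $\Cox$ from the classification and label its edges. The labels fall into three zones, a device borrowed from \cite{HY25}, and this lets us pass to products.

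G\"ortz's gluing argument requires certain scheme-theoretic intersections to be reduced. This holds for Schubert varieties stable under one Iwahori subgroup. We prove in \S\ref{sec:proof} that a basic locus is instead modeled on the union of \emph{all the translates} of some Schubert varieties by a finite group of Lie type. These unions are the cones of \S\ref{sec:cones}. In the positive cases we construct a regular sequence defining the cone. In the negative cases we reduce to a cone over a configuration of lines, and show that it has functions which do not extend to the vertex. The stack of $G$-zips carries the result over to Shimura varieties in \S\ref{sec:Sh}.

\section{Preliminary}

\subsection{Shellability}\label{sec:EL}
Let $P$ be a finite pure poset with a least element, and let $\hat P=P\sqcup\{\hat1\}$. Chains are read downwards. A labeling of the edges of $\hat P$ by a totally ordered set is a \emph{dual EL-labeling} if every interval has exactly one maximal chain with weakly increasing labels, and this chain is lexicographically first.

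Once existence and uniqueness are known, it suffices to check the last condition on intervals of length two. Indeed, a chain with a descent can then be changed at that descent into a lexicographically smaller chain.

We call a dual EL-labeling \emph{separated} if its label set is $\Lambda_-\sqcup\Lambda_0\sqcup\Lambda_+$ with $\Lambda_-\prec\Lambda_0\prec\Lambda_+$, and the edges with labels in $\Lambda_0$ are exactly those at $\hat1$. The labeling of $\widehat{\Adm(\mu)}$ in \cite[\S2.2]{HY25} is separated by construction.

\subsection{Data of Coxeter type}
Let $\tW$ be an Iwahori--Weyl group, with affine Weyl group $W_{\rm aff}$, simple reflections $\tS$ and Frobenius $\sigma$. Let $\mu$ be a dominant coweight and $\tau$ the length zero element of $W_{\rm aff}t^\mu$. Let $K\subset\tS$ be $\sigma$-stable and spherical, that is, $W_K$ is finite. Put $\Phi=\Ad(\tau)\circ\sigma$.

We identify $w\tau\in W_{\rm aff}\tau$ with $w\in W_{\rm aff}$. Then $\Cox$ consists of the $w\in\Adm(\mu)$ such that
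\begin{itemize}
\item $w$ has no left descent in $K$;
\item $w$ is a product of simple reflections from distinct $\Phi$-orbits;
\item the union $\supp_\Phi(w)$ of these orbits is spherical.
\end{itemize}
It carries the Bruhat order. As in \cite{GHN24}, the datum is \emph{of Coxeter type} if the basic locus is the union of the EKOR strata indexed by $\Cox$. Thus full Hodge--Newton decomposability \cite{GHN19} is part of the definition. The \emph{dimension} of the datum is the largest length of an element of $\Cox$.

\subsection{The classification}
Group the components of the affine Dynkin diagram into $\sigma$-orbits. In each orbit, discard the components on which $\mu$ is central, and replace $\sigma$ by its first return map. We call the resulting data the \emph{irreducible factors}. The poset $\Cox$ is the product of the posets of these factors.

By the classification theorem of \cite{GHN24}, the irreducible data of Coxeter type are, up to isomorphism, those in the columns $(\tW,\sigma,\mu)$ and $\tS-K$ of Table \ref{table}. The two other columns are established in Lemmas \ref{lem:poset} and \ref{lem:cone}.

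\begin{table}[ht]
\centering
\begin{tabular}{rllll}
 & $(\tW,\sigma,\mu)$ & $\tS-K$ & poset & cone\\ \hline
1 & $(\tilde A_{n-1},\mathrm{id},\omega_1^\vee)$ & any & $T_{0,0}$ & (Harris--Taylor case)\\
2 & $(\tilde A_{n-1},\Ad(\tau)^{-1},\omega_1^\vee)$ & $\tS$ & $\Adm(\mu)$ & (Drinfeld case)\\
3 & $(\tilde A_{n-1},\varsigma_0,\omega_1^\vee)$, $n\ge3$ & $0$ & $T_{\lfloor (n-1)/2\rfloor,0}$ & hermitian $n-1$\\
4 & $(\tilde A_{2m+1},\varsigma_0,\omega_1^\vee)$, $m\ge1$ & $0,m+1$ & $T_{0,m}$ & linear $m$\\
5 & $(\tilde A_{n-1},\mathrm{id},\omega_1^\vee+\omega_{n-1}^\vee)$, $n\ge3$ & $0$ & $T_{1,n-2}$ & Segre $n$\\
6 & $(\tilde A_{n-1}^2,\mathrm{swap},(\omega_1^\vee,\omega_{n-1}^\vee))$ & $0,0'$ & $T_{0,n-1}$ & linear $n-1$\\
7 & $(\tilde B_n,\mathrm{id},\omega_1^\vee)$ & $0,n$ & $T_{0,n-1}$ & linear $n-1$\\
8 & $(\tilde B_n,\mathrm{id},\omega_1^\vee)$ & $0$ & $T_{n-1,0}$ & odd $2n-1$, or symplectic $2n-2$\\
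9 & $(\tilde B_n,\mathrm{id},\omega_1^\vee)$ & $n$ & $T_{n-1,0}$ & elliptic $2n$\\
10 & $(\tilde B_n,\Ad(\tau),\omega_1^\vee)$ & $n$ & $T_{n-1,1}$ & hyperbolic $2n$\\
11 & $(\tilde C_n,\mathrm{id},\omega_1^\vee)$ & $0,n$ & $T_{0,n}$ & linear $n$\\
12 & $(\tilde C_n,\mathrm{id},\omega_1^\vee)$ & $0$ & $T_{n,0}$ & odd $2n+1$, or symplectic $2n$\\
13 & $(\tilde D_n,\mathrm{id},\omega_1^\vee)$ & $0,n$ & $T_{0,n-2}$ & linear $n-2$\\
14 & $(\tilde D_n,\mathrm{id},\omega_1^\vee)$ & $0$ & $T_{n-2,0}$ & elliptic $2n-2$\\
15 & $(\tilde D_n,\varsigma_0,\omega_1^\vee)$ & $0$ & $T_{n-2,1}$ & hyperbolic $2n-2$
\end{tabular}
\medskip
\caption{}\label{table}
\end{table}

Here $\varsigma_0$ is $i\mapsto-i$ in type $A$, and exchanges $n-1$ and $n$ in type $D$. We allow $\tilde B_2$, $\tilde C_1$ and $\tilde D_3$. They account for the entries $(\tilde C_2,\omega_2^\vee)$, $(\tilde A_1,2\omega_1^\vee)$ and $(\tilde A_3,\omega_2^\vee)$ of \cite{GHN24}. That paper lists only the minimal sets $K$; we have listed the larger ones too.

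\section{Shellings on $\Cox$}\label{sec:shell}

\subsection{The posets}
Let $T_{0,r}=\{(a,b)\in\mathbb Z_{\ge0}^2\mid a+b\le r\}$, with the product order. Let $T_{c,r}$ be obtained by attaching a chain of $c$ further elements below $(0,0)$. We call this chain the \emph{tail}.

\begin{lemma}\label{lem:poset}
The posets $\Cox$ are as in Table \ref{table}.
\end{lemma}

\begin{proof}
In type $\tilde A_{n-1}$ with $\mu=\omega_1^\vee$, number the nodes so that $\Ad(\tau)$ is $i\mapsto i+1$. The maximal admissible elements are $s_is_{i-1}\cdots s_{i-n+2}$. Hence the admissible elements are the products of mutually disconnected decreasing runs $s_is_{i-1}\cdots s_j$, with proper total support. Such an element has no left descent in $K$ if and only if each run starts outside $K$. For $\omega_{n-1}^\vee$, the runs are increasing.

In row 1, $\Phi$ is transitive, so only the identity occurs. In row 2, $\Phi$ is trivial and every admissible element occurs. In rows 3 and 4, the $\Phi$-orbits are $\{-j,j+1\}$. In row 6 they are $\{i,(i-1)'\}$. So in rows 3, 4 and 6, the elements are the products of initial segments of the following words, subject to missing at least one orbit:
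\[
s_0s_{-1}\cdots;\qquad s_0s_{-1}\cdots\ \text{ and }\ s_{m+1}s_m\cdots;\qquad s_0s_{-1}\cdots\ \text{ and }\ s_{0'}s_{1'}\cdots.
\]
The lengths of the segments identify the poset with the one in the table.

In the remaining rows we use the following observation. If $w$ has distinct letters and no left descent in $K$, then each connected component of its support contains a node outside $K$. If a component is a tree with only one such node, its letters must be ordered away from that node.

In row 5, this leaves $1$ and the elements $s_0(s_{-1}\cdots s_{-b})(s_1\cdots s_a)$ with $a+b\le n-2$. They lie in $\Adm(\omega_1^\vee)\Adm(\omega_{n-1}^\vee)$, which equals $\Adm(\mu)$ by \cite[Theorem 5.1]{He16}.

In rows 7--9 and 11--14, the $\Phi$-orbits form a path. The candidates are the products of initial segments of those among the words
\[
\tilde B_n:\ s_0s_2s_3\cdots,\ \ s_ns_{n-1}\cdots;\qquad
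\tilde C_n:\ s_0s_1\cdots,\ \ s_ns_{n-1}\cdots;\qquad
\tilde D_n:\ s_0s_2s_3\cdots,\ \ s_ns_{n-2}\cdots
\]
that start outside $K$, again subject to missing an orbit. In row 10 they are the initial segments of $s_n\cdots s_2s_0$ and of $s_n\cdots s_2s_1$. In row 15 they are those of $s_0s_2\cdots s_{n-2}s_{n-1}$ and of $s_0s_2\cdots s_{n-2}s_n$. Up to $\Ad(\tau)$, each candidate is a subword of
\[
s_0s_2\cdots s_n\cdots s_2s_0,\qquad s_0s_1\cdots s_n\cdots s_1,\qquad s_0s_2\cdots s_{n-2}s_{n-1}s_ns_{n-2}\cdots s_2s_0
\]
in types $B$, $C$, $D$ respectively. These are reduced words for maximal admissible elements, so all the candidates occur. In every case, the subword criterion shows that the Bruhat order compares the lengths of the segments.
\end{proof}

\subsection{The labeling}

\begin{lemma}\label{lem:triangle}
The poset $\hat T_{c,r}$ has a separated dual EL-labeling.
\end{lemma}

\begin{proof}
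Give the label $-1$ to the edges lowering $a$, the label $1$ to those lowering $b$, and the label $2$ to those below $(0,0)$. Give the label $a/(r+1)$ to the edge $\hat1\gtrdot(a,r-a)$.

In an interval not containing $\hat1$, an increasing chain must first lower $a$, then lower $b$, and then descend the tail. This chain is lexicographically first. Now consider $[u,\hat1]$. Let $a_0$ be the first coordinate of $u$, with $a_0=0$ if $u$ is in the tail. An increasing chain cannot use the label $-1$, so it starts with $\hat1\gtrdot(a_0,r-a_0)$ and is then determined. Its first label is the smallest available.
\end{proof}

\begin{lemma}\label{lem:product}
If $\hat P_1$ and $\hat P_2$ have separated dual EL-labelings, so does $\widehat{P_1\times P_2}$.
\end{lemma}

\begin{proof}
An edge of $P_1\times P_2$ changes one coordinate, and we give it the label of that change. Label an edge at $\hat1$ by the corresponding pair of labels. Order the pairs lexicographically, and put
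\[
\Lambda^1_-\prec\Lambda^2_-\prec\Lambda^1_0\times\Lambda^2_0\prec\Lambda^1_+\prec\Lambda^2_+.
\]
An increasing maximal chain in an interval projects to increasing maximal chains in $\hat P_1$ and $\hat P_2$. Conversely, two such chains have exactly one increasing shuffle; if they start at $\hat1$, their first steps are taken together. This proves existence and uniqueness. An interval of length two is either a copy of an interval in some $\hat P_i$, or a diamond with label sequences $(\alpha,\beta)$ and $(\beta,\alpha)$. We conclude by \S\ref{sec:EL}.
\end{proof}

\begin{theorem}\label{thm:shell}
If $(\tW,\sigma,\mu,K)$ is of Coxeter type, then $\Cox\sqcup\{\hat1\}$ is dual EL-shellable.
\end{theorem}

\begin{proof}
Each irreducible factor has a separated dual EL-labeling. For row 2 this is the main theorem of \cite{HY25}. For the other rows it follows from Lemmas \ref{lem:poset} and \ref{lem:triangle}. Now apply Lemma \ref{lem:product}.
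\end{proof}

\section{Cones over finite geometries}\label{sec:cones}

\subsection{The cones}
In this section $q$ is any power of an odd prime $p$, and $k=\bar\BF_p$. All unions are reduced. For $d=1,2$, let $v_d$ be the map $x\mapsto x^{\otimes d}$.

Let $V_0$ be a nondegenerate quadratic or symplectic space over $\BF_q$, or a nondegenerate hermitian space over $\BF_{q^2}$. Let $V$ be its base change to $k$. The \emph{polar cone} is
\[
C(V)=\bigcup_W W\subset V,
\]
where $W$ runs over the base changes of the maximal totally isotropic subspaces of $V_0$. Its dimension is the Witt index $m$. A quadratic space is \emph{hyperbolic}, \emph{odd} or \emph{elliptic} according as its dimension is $2m$, $2m+1$ or $2m+2$. An entry such as ``elliptic $N$'' in Table \ref{table} stands for $v_d(C(V))$, where $V$ has that type and dimension $N$, and $d\in\{1,2\}$.

A \emph{linear cone} of rank $r$ is a variety
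\[
\bigcup_{W\subset\BF_q^r}v_{d_1}(W_k)\times v_{d_2}\big(\gamma(W)_k^\perp\big).
\]
Here $W$ runs over all subspaces, $\perp$ is the annihilator in the dual space, and $\gamma$ is an automorphism of $\BF_q$. We require that $\gamma=1$ or $d_1=d_2=1$. The \emph{Segre cone} of rank $n$ is
\[
\bigcup_{W\subset\BF_q^n}\{x\otimes y\mid x\in W_k,\ y\in W_k^\perp\}.
\]
Their dimensions are $r$ and $n-1$.

\subsection{Complete intersections}
Let $F\colon V\to V$ be the Frobenius morphism of the rational structure. For $i\ge0$, define polynomials $\xi_i$ as follows.
\begin{itemize}
\item In the quadratic case, $\xi_0$ is the quadratic form and $\xi_i=(x,F^ix)$ for $i\ge1$.
\item In the symplectic case, $\xi_i=(x,F^{i+1}x)$.
\item In the hermitian case, $\xi_i=\sum_jx_j^{1+q^{2i+1}}$ in an orthonormal basis.
\end{itemize}
They all vanish on $C(V)$. Sequences of this kind are classical in the cohomology of extraspecial groups \cite{Qu71,TY83}, and the case $\dim V=2m$ below is in the spirit of those papers. In odd dimension one more equation is needed. The polynomial $\xi_m$ will not do, since it vanishes with multiplicity.

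\begin{proposition}\label{prop:ci}
If $V$ is not elliptic, then $C(V)$ is a complete intersection in $V$, and $v_2(C(V))$ is Cohen--Macaulay.
\end{proposition}

\begin{proof}
The second claim follows from the first, because $v_2(C(V))=C(V)/\{\pm1\}$ and $p$ is odd. We may assume that $m\ge1$.

Let $V^\circ$ be the open set where $x,Fx,\dots,F^{m-1}x$ are linearly independent, and let $U$ be their span. The complement of $V^\circ$ is the union of the rational subspaces of dimension $m-1$. Let $Y\subset V$ be the subscheme defined by $\xi_0,\dots,\xi_{m-1}$. Their differentials are independent on $V^\circ$. So $Y$ is a complete intersection of codimension $m$, and $Y^\circ=Y\cap V^\circ$ is smooth and dense in $Y$. In particular $Y$ is reduced.

Let $Z\subset Y^\circ$ be the subscheme defined by
\begin{equation}\label{eq:wedge}
x\wedge Fx\wedge\dots\wedge F^mx=0.
\end{equation}
At a point of $Z$ we have $FU=U$, so $U$ is rational, and it is totally isotropic by the equations of $Y$. Thus $Z=C(V)\cap V^\circ$ as sets. Differentiating \eqref{eq:wedge} shows that the tangent space of $Z$ at $x$ is contained in $U$. Hence $Z$ is smooth, and it is a dense open subscheme of $C(V)$.

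In the hermitian case, consider the covectors $\lambda_j=(F^jx)^{(q)}$ for $0\le j<m$, where $(q)$ raises the coordinates to the $q$-th power. For $0\le i\le m$, the function $\lambda_j(F^ix)$ is a power of $\xi_{j-i}$ or of $\xi_{i-j-1}$. So on $Y^\circ$, the vectors $x,\dots,F^mx$ are sections of $E=\bigcap_j\ker\lambda_j$. This is a vector bundle of rank $\dim V-m$ with trivial determinant.

\emph{Suppose that $\dim V=2m$.} We claim that $FU=U$ at every point of $Y^\circ$. In the hermitian case, $E$ has rank $m$. In the symplectic case, $U+FU$ is totally isotropic. In the hyperbolic case, $U$ and $FU$ are maximal isotropic subspaces of the same family, so $U\cap FU$ has even codimension in $U$; this codimension is at most one. This proves the claim, and hence $Y=C(V)$.

\emph{Suppose that $\dim V=2m+1$.} We claim that $Z$ is defined in $Y^\circ$ by a single function $\theta$. In the hermitian case, take $\theta=x\wedge\dots\wedge F^mx$, viewed as a section of $\det E\cong\CO$.

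In the quadratic case, let $\mathcal T$ be the variety of triples $(U_1,U,U')$ of totally isotropic subspaces of dimensions $m-1,m,m$, with $U_1\subset U\cap U'$. It is a $\BP^1$-bundle over a flag variety, so its Picard group is torsion free. Let $\Delta$ be the divisor $U=U'$. For fixed $U_1$, the lines $U/U_1$ and $U'/U_1$ run over the conic in $\BP(U_1^\perp/U_1)$. The pairing between them vanishes exactly along $\Delta$, to order two. On the Grassmannian of maximal isotropic subspaces, we have $(\det U)^{-1}=\mathcal P^2$ for the ample generator $\mathcal P$ of the Picard group. It follows that
\[
\CO(\Delta)\cong\mathcal P_U\otimes\mathcal P_{U'}\otimes\det U_1 .
\]
Map $Y^\circ$ to $\mathcal T$ by $x\mapsto(\langle Fx,\dots,F^{m-1}x\rangle,U,FU)$. The inverse image of $\Delta$ is $Z$. Since $F^*\mathcal P=\mathcal P^q$ and $q$ is odd, $\CO(\Delta)$ pulls back to $(\det U)^{-(q+1)/2}\otimes\det U_1$. Both determinants are trivial on $Y^\circ$. This proves the claim.

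The complement of $Y^\circ$ has codimension at least two in the complete intersection $Y$. So $\theta$ extends to $Y$, and we lift it to a polynomial. Every component of the scheme defined by $\xi_0,\dots,\xi_{m-1},\theta$ has dimension at least $m$, hence meets $V^\circ$. This scheme is therefore a complete intersection containing $Z$ as a dense open subscheme. It is reduced, and so it equals $C(V)$.
\end{proof}

\subsection{The elliptic cone}
If a cone of dimension two is Cohen--Macaulay, then every regular function on the complement of its vertex extends to the cone. We use this fact in the next two proofs.

\begin{proposition}\label{prop:ell}
Let $V$ be elliptic. If $\dim V=4$, then $C(V)$ is a curve which is not a complete intersection at the vertex. If $\dim V\ge6$, then neither $C(V)$ nor $v_2(C(V))$ is Cohen--Macaulay.
\end{proposition}

\begin{proof}
\emph{Let $\dim V=4$.} The projective quadric is $\BP^1\times\BP^1$, and its rational points are the $(s,s^q)$ with $s\in\BP^1(\BF_{q^2})$. The forms of degree $i$ restrict on $\BF_{q^2}$ to the span of the functions $s^{a+qb}$ with $0\le a,b\le i$. Those with $a,b<q$ form a basis of the functions on $\BF_{q^2}$. At $s=\infty$, only the monomial with $a=b=i$ is nonzero. Hence the Hilbert function of $C(V)$ is
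\[
H(i)=(i+1)^2\quad(i<q),\qquad H(i)=q^2+1\quad(i\ge q).
\]
Besides the quadric, the ideal needs $(q+1)^2-(q^2+1)=2q$ generators in degree $q$. As it has height three, it is not a complete intersection. The colength of the coordinate ring in its normalization is
\begin{equation}\label{eq:delta}
\delta=\sum_{i=0}^{q-1}\big(q^2+1-(i+1)^2\big)=\frac{q(4q^2-3q+5)}6 .
\end{equation}

In any dimension, let $e$ be a nonzero rational isotropic vector and write $e^\perp=ke\oplus V'$ rationally. Only the subspaces $W$ containing $e$ pass through $e$. Therefore
\begin{equation}\label{eq:slice}
C(V)=ke\times C(V')\quad\text{near }e .
\end{equation}
Moreover, $C(V)\to v_2(C(V))$ is \'etale away from the vertex. So it remains to treat dimension six.

\emph{Let $\dim V=6$}, and let $\Gamma=\BP(C(V))\subset\BP^5$. The elliptic quadric has $(q+1)(q^3+1)$ rational points and $(q^2+1)(q^3+1)$ rational lines. The curve $\Gamma$ is the union of these lines. It is singular exactly at the rational points, and by \eqref{eq:slice} each singularity has the invariant $\delta$ of \eqref{eq:delta}. Comparing with the normalization in degree $j=q^2-1$, we get
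\[
h^0(\Gamma,\CO(j))\ \ge\ q^2(q^2+1)(q^3+1)-(q+1)(q^3+1)\delta=:N_1 .
\]
On the other hand, $\xi_0,\xi_1$ is a regular sequence of degrees $2$ and $q+1$ vanishing on $\Gamma$. The forms of degree $i$ on the quadric make up a space of dimension $((i+2)^4-(i+2)^2)/12$. So the sections of $\CO_\Gamma(j)$ given by polynomials span a space of dimension at most
\[
N_2:=\frac{(q^2+1)^4-(q^2+1)^2-(q^2-q)^4+(q^2-q)^2}{12}.
\]
Expanding,
\begin{align*}
12N_1&=4q^7-2q^6+8q^5-6q^4-2q^3+8q^2-10q,\\
12N_2&=4q^7-2q^6+4q^5+5q^4-2q^3+3q^2 .
\end{align*}
The difference is $q^4(4q-11)+5q(q-2)$, which is positive for $q\ge3$. (For $q=3$, we have $N_1=728$ and $N_2=720$.) Thus some function of degree $j$ on the punctured cone does not extend. As $j$ is even, this applies to $v_2(C(V))$ as well.
\end{proof}

\subsection{The linear and Segre cones}

\begin{proposition}\label{prop:lin}
Let $q\ge5$. Linear cones of rank $r\ge2$ and Segre cones of rank $n\ge3$ are not Cohen--Macaulay.
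\end{proposition}

\begin{proof}
Let $e_i$ be the standard basis. Near $(v_{d_1}(e_1),0)$, a linear cone of rank $r$ is the product of $\mathbb G_m$ and a linear cone of rank $r-1$ with $d_1=1$. Near $e_1\otimes e_n^*$, the Segre cone of rank $n$ is the product of $\mathbb G_m$ and a linear cone of rank $n-2$. So it suffices to treat $r=2$ and $n=3$.

A linear cone of rank two is the union of $v_{d_1}(k^2)\times0$, of $0\times v_{d_2}(k^2)$, and of $q+1$ planes $\ell_W\times\ell'_W$ indexed by the lines $W\subset\BF_q^2$. Two of these planes meet only at the vertex. Let $f_W$ be the product of the two coordinates on $\ell_W\times\ell'_W$, extended by zero to the other components. It vanishes on the scheme-theoretic intersections of the plane with the first two components. So it is regular away from the vertex.

The $q+1\ge6$ functions $f_W$ are linearly independent and have bidegree $(1,1)$. The polynomials of that bidegree restrict to a space of dimension at most $4$ if $d_1=d_2=1$. If $\gamma=1$, they restrict to binary forms of degree $d_1+d_2$ in $W$, hence to a space of dimension at most $5$. So some $f_W$ does not extend.

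The Segre cone of rank three is the cone over a union $\Gamma$ of $2(q^2+q+1)$ lines in the flag variety $X=\{\langle x,y\rangle=0\}\subset\BP^2\times\BP^2$. The equations $\langle x,Fy\rangle=\langle Fx,y\rangle=0$ hold on $X$ exactly when $x$ or $y$ is rational, so they define $\Gamma$ as a set. They define a complete intersection in $X$ of degree $2(q^2+q+1)$, so they define $\Gamma$ as a scheme. Twisting the Koszul complex gives
\[
0\to\CO(-3,-3)\to\CO(q-3,-2)\oplus\CO(-2,q-3)\to\mathcal I_\Gamma(q-2,q-2)\to0 .
\]
The relative dualizing sheaf of the first projection of $X$ is $\CO(1,-2)$. Hence
\[
H^1(X,\CO(q-3,-2))=H^0(\BP^2,\CO(q-4))\ne0.
\]
Also $H^1(X,\CO(i,i))=0$ for all $i$. So $H^1(X,\mathcal I_\Gamma(q-2,q-2))\ne0$, and some section of $\CO_\Gamma(q-2,q-2)$ is not given by a polynomial.
\end{proof}

\section{Basic loci in the moduli of local shtukas}\label{sec:proof}

\subsection{The basic locus}
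Let $G$ be a tamely ramified reductive group over $\BF_q((t))$, with $p$ odd and $p\nmid|\pi_1(G_{\rm der})|$. Let $LG$ be its loop group over $k$. Let $I\subset P$ be the standard Iwahori subgroup and the parahoric subgroup of type $K$, and let $P^+$ be the pro-unipotent radical of $P$. We also write $\Phi$ for the Frobenius morphism $\Ad(\dot\tau)\circ\sigma$ of $LG$. It preserves $I$ and has zero differential.

We use the big cell (see \cite[\S3]{HLR}). A suitable combination of loop rotation and a cocharacter has attractor $P$. Its fixed group $L_K$ is a Levi factor of $P$. Its strict repeller $\CU$ is normalized by $L_K$, and is an open neighborhood of the base point in $P\backslash LG$. By \cite[\S6]{PR08}, the neutral component of $P\backslash LG$ is the corresponding flag variety of $G_{\rm sc}$.

Put
\[
\CA=P\Adm(\mu)P\,\dot\tau^{-1},\qquad M=P\backslash\CA,\qquad M^+=P^+\backslash\CA,
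\]
with their reduced structures. Thus $M$ is the admissible locus, and $M^+\to M$ is an $L_K$-torsor. By \cite[Theorem 6.1]{He16}, $M$ is the union of the Schubert varieties $S_w=\overline{P\backslash PwI}$ for the admissible $w$ with no left descent in $K$.

A point $g\in\CA$ gives the local shtuka with Frobenius $g\dot\tau\sigma$. Isomorphisms are given by $g\mapsto h^{-1}g\Phi(h)$ for $h\in P$. By \cite[Theorem 6.1]{HR17}, the EKOR strata of $M^+$ are the orbits under these maps together with right multiplication by $\Phi(P^+)$. The stratum of $w$ consists of the elements $h^{-1}g\Phi(h)$ with $g\in IwI$, so its closure contains the point $1$.

Assume that the datum is of Coxeter type. The \emph{basic locus} is the reduced closed subscheme $\CB\subset M^+$ formed by the strata with $w\in\Cox$. Lemma \ref{lem:def} below shows that it has the same singularities as the basic Newton strata in the deformation spaces of local shtukas. The loci where $\CB$ fails to be Cohen--Macaulay, or a local complete intersection, are closed unions of strata. Hence
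\begin{equation}\label{eq:one}
\text{each of these two properties holds on $\CB$ if and only if it holds at $1$.}
\end{equation}

\begin{theorem}\label{thm:sht}
Assume that $q\ge5$. Then $\CB$ is Cohen--Macaulay if and only if no irreducible factor of dimension at least $2$ has an elliptic, linear or Segre cone in Table \ref{table}.
\end{theorem}

\subsection{A local model for the basic locus}
A hat denotes the spectrum of the completed local ring at the point under consideration, and products of such spectra are completed. Let $g\in\CA(k)$ and choose a section $s\colon\hat M\to\CA$ through $g$. This gives the special fiber of the universal deformation of the local shtuka (see \cite{HV11,VW18}). Let $D\subset\hat M$ be the reduced locus where $s$ is basic.

\begin{lemma}\label{lem:def}
The map $\psi\colon\hat L_K\times\hat M\to\hat M^+$, $(l,z)\mapsto l^{-1}s(z)\Phi(l)$, is an isomorphism. It identifies $\hat L_K\times D$ with $\hat\CB$.
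\end{lemma}

\begin{proof}
The map $(l,z)\mapsto l^{-1}s(z)$ is an isomorphism, and it has the same tangent map as $\psi$. An endomorphism of a complete noetherian local $k$-algebra that induces the identity on the cotangent space is an automorphism. This proves the first claim. The second holds because being basic is invariant under $\Phi$-conjugation.
\end{proof}

From now on $g=1$, and $s$ is the section with values in $\CU$. Let $P_\infty=\bigcap_i\Phi^i(P)$. It is the parahoric subgroup of type $K_\infty=\bigcap_i\Phi^i(K)$. Let $L\subset L_K$ be its standard Levi factor. We identify $L$ with the reductive quotient of $P_\infty$, on which $\Phi$ acts, and write $L^\Phi$ for the finite group of fixed points.

\begin{proposition}\label{prop:model}
The scheme $D$ is the completion at the base point of
\[
B=\bigcup_{l\in L^\Phi}\ \bigcup_{w\in\Cox}S_w\cdot l\ \subset M .
\]
\end{proposition}

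\begin{proof}
Let $\mathcal Q$ be the set of $\Phi$-stable parahoric subgroups that share an Iwahori subgroup with $P$. Each of them contains $P^+$. For $Q\in\mathcal Q$, put $M_Q=M\cap P\backslash PQ$.

We first show that $B=\bigcup_{Q\in\mathcal Q}M_Q$. The facet of $Q$ lies in a common alcove with the facet of each $\Phi^i(P)$. The irreducible factors of the building are flag complexes, so $Q$ shares an Iwahori subgroup with $P_\infty$. Thus $Q$ is determined by its type and by a rational parabolic subgroup of $L$. It follows that $Q=l^{-1}Q_0l$, with $l\in L^\Phi$ and $Q_0$ standard and $\Phi$-stable. As $l\in P\cap\Phi(P)$, we have $M_Q=M_{Q_0}\cdot l$. Finally, the datum is of Coxeter type, so $M_{Q_0}$ is the union of the $S_w$ with $w\in\Cox$ and $\dot w\in Q_0$. Conversely, every such conjugate of $Q_0$ belongs to $\mathcal Q$.

Next, $s(\hat M_Q)\subset Q$. For standard $Q$, this holds because $\CU\cap Q$ is the open cell of $P\backslash PQ$. The general case follows by conjugating by $L$. If $h\in Q$, then $h\dot\tau\sigma$ normalizes $Q$ and is therefore basic. Hence $\hat M_Q\subset D$. Moreover, the proof of Lemma \ref{lem:def} shows that $\psi$ restricts to an isomorphism
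\begin{equation}\label{eq:Q}
\widehat{L_K\cap Q}\times\hat M_Q\ \xrightarrow{\ \sim\ }\ \widehat{P^+\backslash(Q\cap\CA)} .
\end{equation}

For the reverse inclusion, it suffices to consider a point $z\in D(k[[u]])$ centered at the base point. By the definition of Coxeter type, $\CB$ is the union of the images of the maps
\[
L_K\times^{L_K\cap Q_0}\big(P^+\backslash(Q_0\cap\CA)\big)\to M^+,\qquad(l,h)\mapsto l^{-1}h\Phi(l),
\]
for $Q_0$ standard and $\Phi$-stable. These maps are proper, since $L_K\cap Q_0$ is parabolic in $L_K$. So after a finite extension of $k[[u]]$, we can write $s(z)=l^{-1}h\Phi(l)$ in $M^+$, with $l\in L_K(k[[u]])$ and $h\in(Q_0\cap\CA)(k[[u]])$.

Write $l=l_0l_1$, where $l_0=l(0)$. Setting $u=0$ gives $l_0\Phi(l_0)^{-1}\in Q_0$. Hence $Q=l_0^{-1}Q_0l_0$ belongs to $\mathcal Q$, and $h'=l_0^{-1}h\Phi(l_0)$ is a point of $P^+\backslash(Q\cap\CA)$ centered at $1$. By \eqref{eq:Q}, $h'=\psi(l_2,z')$ with $z'\in\hat M_Q$. Then
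\[
\psi(1,z)=l_1^{-1}h'\Phi(l_1)=\psi(l_2l_1,z').
\]
Since $\psi$ is injective, $z=z'$ lies in $\hat M_Q$.
\end{proof}

\subsection{Identification of the cones}
The scheme $B\cap\CU$ is a product over the irreducible factors. The components on which $\mu$ is central contribute a point. Their only effect is to enlarge the finite field over which $L^\Phi$ acts on the others, and in row 6 to change the twist $\gamma$ below.

\begin{lemma}\label{lem:cone}
Consider a factor in rows 3--15. Assume that its dimension is at least $2$, or that $K$ is hyperspecial and $\mu$ is minuscule. Then its contribution to $B\cap\CU$ is a cone of the type given in Table \ref{table}, over a finite extension of $\BF_q$. Under the second assumption, all the Veronese degrees are $1$.
\end{lemma}

\begin{proof}
The groups that occur are classical and $p$ is odd. So we may compute in the standard representation of $SL$, $Sp$, $SO$ or $SU$ over a Laurent series field. We treat $\tilde D_3$ by $SO_6$, and $\tilde B_2$ by $SO_5$ or $SU_4$.

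For $i\in\tS-K$, let $X_i$ be a root vector for the negative of the $i$-th simple affine root. Then $X_i^3=0$. The corresponding root subgroup of $\CU$ is $\exp(kX_i)$, where $\exp X=1+X+X^2/2$. Let $C_i$ be the closure of $\Ad(L)(kX_i)$. The map
\begin{equation}\label{eq:exp}
\prod_{i\notin K}C_i\to\CU,\qquad(Y_i)\mapsto\prod_i\exp Y_i,
\end{equation}
is $L$-equivariant. Grade the loop matrices by their affine weights modulo the span of the simple roots in $K$. The degrees of the $X_i$ are linearly independent, so each $Y_i$ is a homogeneous component of the product. Thus \eqref{eq:exp} is a closed immersion.

Each $X_i$ is a highest weight vector for $L$. Let $e$ be an extreme vector in the vector representation of the classical factor of $L$ adjacent to $i$. In row 5, $X_i$ is an elementary matrix $e\otimes e'$ for $GL_n$, and $C_i$ consists of the nilpotent matrices of rank at most one. In the other rows, $X_i$ is obtained by symmetrizing either $e\otimes z$, with $z$ fixed by the derived group of $L$, or $e\otimes e$. The second form occurs only at a multiple bond, and not for minuscule $\mu$ at hyperspecial level. So $C_i$ is the image under $v_1$ or $v_2$ of the closure of $L\cdot ke$.

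Let $w$ be maximal in $\Cox$, and let $Q_0$ be the standard parahoric subgroup of type $\supp_\Phi(w)$. The lists in the proof of Lemma \ref{lem:poset} show that $M_{Q_0}=S_w$. Hence $S_w$ is stable under $L\cap Q_0$. It contains the product of the groups $\exp(kX_i)$ for the letters $i\notin K$ of $w$.

Outside row 5, $w$ is a product of at most two disconnected segments. Each starts with a letter $i\notin K$ and continues along a diagram of type $A$ inside $K_\infty$. For a segment of length $a$, the group $L\cap Q_0$ moves the line $ke$ through a linear subspace $W$ of dimension $a$, and it acts independently on the two segments. So $S_w\cap\CU$ contains the image under \eqref{eq:exp} of the product of the corresponding $v_d(W)$. Both varieties are irreducible of dimension $\ell(w)$, so they are equal. In row 5, the same argument gives $\{x\otimes y\mid x\in W,\ y\in W^\perp\}$.

By Lang's theorem, the $L^\Phi$-translates of $W$ are all the rational subspaces of its type. It remains to read off the action of $\Phi$ on $K_\infty$.
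\begin{itemize}
\item In row 3, $K_\infty=\tS-\{0,1\}$, and the group is unitary in $n-1$ variables.
\item In rows 8 and 12, $K_\infty$ has type $B$ or $C$, of rank $n-1$ and $n$ respectively.
\item In rows 9 and 10, $K_\infty$ has type $D_n$. The fork is exchanged by $\Phi$ in row 9 and fixed in row 10.
\item In rows 14 and 15, $K_\infty$ has type $D_{n-1}$. The fork is exchanged by $\Phi$ in row 14 and fixed in row 15.
\end{itemize}
In these rows, the subspaces obtained are the rational maximal isotropic ones. The two maximal elements in rows 10 and 15 give the two families.

In row 5 the group is split of type $A_{n-1}$, and we get the Segre cone. In rows 7, 11 and 13, with poset $T_{0,r}$, the diagram $K_\infty$ has type $A_{r-1}$ and $\Phi$ fixes it pointwise. The two segments enter it from opposite ends, and so give $W$ and $W^\perp$. This is a linear cone with $\gamma=1$. In rows 4 and 6, the segments enter two copies of $A_{r-1}$ which are identified by a power of $\Phi$, again from opposite ends. This is a linear cone with $d_1=d_2=1$, where $\gamma$ is the resulting field automorphism.
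\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sht}]
By \eqref{eq:one}, Lemma \ref{lem:def} and Proposition \ref{prop:model}, $\CB$ is Cohen--Macaulay if and only if every factor of $B\cap\CU$ is so at the base point. Factors of dimension at most one are reduced, hence Cohen--Macaulay. In row 2, the factor is the whole admissible locus, which has normal crossings. All other factors are described by Lemma \ref{lem:cone}. A cone is Cohen--Macaulay if and only if it is so at its vertex. Now apply Propositions \ref{prop:ci}, \ref{prop:ell} and \ref{prop:lin}.
\end{proof}

\subsection{Further questions}
The hypothesis $q\ge5$ was used only in Proposition \ref{prop:lin}. We have not classified the linear and Segre cones over $\BF_3$, or the cones in characteristic two.

We expect Proposition \ref{prop:model} to describe the basic loci of Shimura varieties at all parahoric levels. The transfer in the next section uses the hyperspecial hypothesis. A comparison of perfect schemes would not be enough, since Cohen--Macaulayness depends on the scheme structure.

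\section{Cohen--Macaulayness of basic loci of Shimura varieties}\label{sec:Sh}

\subsection{Notation}
Consider a Shimura datum of Hodge type with hyperspecial level at an odd prime $p$. Let $\mathcal G$ be the corresponding reductive group over $\mathbb Z_p$. Let $S$ be the special fiber over $k$ of the canonical integral model \cite{Ki10}, and $S^{\rm bas}$ its reduced basic locus. We use the following facts.
\begin{enumerate}
\item There is a smooth morphism from $S$ to the stack of zips $[E\backslash\mathcal G_k]$, where $E$ is the zip group. Its fibers are the Ekedahl--Oort strata \cite{Zh18}.
\item This morphism is surjective. This follows from the nonemptiness of the Newton strata \cite{KMS22} and from \cite[Proposition 1.4.4]{Ki17}.
\item Let $\varpi$ be $p$ or $t$. The rule $a\,\mu(\varpi)\,b\mapsto\bar b\,\sigma(\bar a)$ identifies the EKOR strata at hyperspecial level with the $E$-orbits in $\mathcal G_k$. The labels in $\tW$ are the same for both choices of $\varpi$ \cite{Vi14,HR17}.
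\end{enumerate}

\subsection{The classification}
Suppose that the datum is of Coxeter type. As $\mu$ is minuscule and $K$ is hyperspecial, its irreducible factors lie in rows 1, 3, 6, 8, 14 and 15 of Table \ref{table}. Row 14 is the split even orthogonal case. Row 6 occurs for the groups $G(U(1,n-1)\times U(n-1,1))$ studied in \cite{HTX17}.

\begin{theorem}\label{thm:Sh}
Suppose that the datum is of Coxeter type.
\begin{enumerate}
\item $S^{\rm bas}$ is Cohen--Macaulay if and only if there is no factor in row 6 with $n\ge3$, and no factor in row 14 with $n\ge4$.
\item $S^{\rm bas}$ is a local complete intersection if and only if there is no factor in row 6 with $n\ge3$, and no factor in row 14.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z\subset\mathcal G_k$ be the reduced union of the $E$-orbits indexed by $\Cox$. Then $S^{\rm bas}$ is smooth and surjective over $[E\backslash Z]$. So $S^{\rm bas}$ has either property if and only if $Z$ does.

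Apply \S\ref{sec:proof} to $G=\mathcal G_{\BF_p}\otimes\BF_p((t))$. The condition on $\pi_1$ served only to pass to isogenous groups. It is not needed here, since $M$ is the flag variety of type $\mu$, which depends only on the adjoint group. Consider the maps from $P\times P$ to $M^+$ and to $\mathcal G_k$ given by
\[
(a,b)\mapsto a\,t^\mu b\,\dot\tau^{-1}\qquad\text{and}\qquad(a,b)\mapsto\bar b\,\sigma(\bar a).
\]
Both factor through smooth surjections from a common finite-dimensional quotient. By fact (3), the inverse images of $\CB$ and $Z$ agree. Hence $Z$ has either property if and only if $\CB$ does.

By \eqref{eq:one}, Lemma \ref{lem:def} and Proposition \ref{prop:model}, we are reduced to the cones of the factors. Row 1 gives a point. By Lemma \ref{lem:cone} and Proposition \ref{prop:ci}, rows 3, 8 and 15 give complete intersections. Row 14 gives the elliptic cone in dimension $2n-2$, to which Proposition \ref{prop:ell} applies. Row 6 gives a linear cone of rank $n-1$ over a field with at least $p^2\ge9$ elements. For $n=2$ it is the union of two axes in the plane. For $n\ge3$ it is not Cohen--Macaulay, by Proposition \ref{prop:lin}.
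\end{proof}

Theorem \ref{thm:orth} is the case of a single factor in row 8, 14 or 15. It has the following consequence.

\begin{corollary}
Let $p\nmid2d$. The reduced supersingular locus in the moduli stack of primitively polarized K3 surfaces of degree $2d$ over $k$ is a local complete intersection.
\end{corollary}

\begin{proof}
By \cite{MP15}, a finite \'etale cover of this stack has an \'etale Kuga--Satake map to the special fiber of a Shimura variety for $\mathrm{GSpin}(19,2)$ with hyperspecial level. The supersingular locus is the inverse image of the basic locus. Apply Theorem \ref{thm:orth} (1).
\end{proof}

\end{document}
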